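\documentclass[journal,draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,paralist,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Reg}{\mathcal{Q}_{\mathrm{FB}}}

\begin{document}
\title{Quantum Erasure Broadcast with Classical Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much quantum information a quantum erasure broadcast channel can carry when its receivers return classical feedback. In the model,
\begin{inparaenum}[(i)]
\item every input qubit reaches exactly one receiver, and each receiver wants its own quantum message;
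\item the receivers may report arbitrary measurement outcomes to the transmitter, but there is no forward classical link and no shared entanglement.
\end{inparaenum}
For two receivers with arbitrary delivery probabilities $p_1$ and $p_2=1-p_1$, the capacity region is shown to be the quadrilateral with vertices $(0,0)$, $(p_1/(2-p_1),0)$, $(p_1^2,p_2^2)$, and $(0,p_2/(2-p_2))$. For $K$ receivers, inner and outer bounds are derived. They give the largest equal rate for all delivery probabilities, and the whole region for symmetric channels. A symmetric channel, which carries no quantum information without feedback, has sum capacity $1/(2h_K-1)$ with feedback, where $h_K$ is the $K$-th harmonic number. This exceeds the rate obtained by running entanglement distribution and classical network coding separately.
\end{abstract}

\section{Introduction}
A node of a quantum network may have to serve several users through one shared medium. A qubit cannot be copied, so a qubit that reaches one user is lost to all others. The simplest model of this effect is the quantum erasure broadcast channel, whose two-receiver form is the isometric extension of the erasure channel. Without assistance, a receiver that gets at most half of the qubits has zero quantum capacity~\cite{BDS}. Thus, at most one receiver can be served, and none can be served if the channel is symmetric. Classical feedback is a natural remedy, since it requires no additional quantum link.

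Quantum broadcast channels have been studied without assistance~\cite{YHD,WDW,BGSS}, with shared entanglement~\cite{DHL}, and with two-way classical communication~\cite{STW,TSW}. Much less is known when classical messages can only travel backward, because teleportation is then no longer free. For the point-to-point erasure channel with erasure probability $e$, Leung, Lim, and Shor~\cite{LLS} show that the quantum capacity with feedback lies between $\max\{(1-e)^2,(1-e)/(1+2e)\}$ and $(1-e)/(1+e)$. An achievable region for quantum multiple access channels with classical feedback is given in~\cite{LeviPereg}. In contrast, the feedback capacity region of the \emph{classical} erasure broadcast channel is known for two receivers~\cite{GT}, and also for three receivers and for symmetric channels~\cite{Wang,GGT}; see~\cite{MAT} for the multi-antenna counterpart.

The classical codes retransmit sums of packets that reached the wrong receivers. This requires the transmitter to keep copies, which is impossible for quantum messages. It also leaves each receiver with information about the messages of the others, which destroys their coherence. To our knowledge, the capacity region of the quantum erasure broadcast channel with feedback has remained open, even for two symmetric receivers.

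We determine this region for two receivers and all delivery probabilities. For $K$ receivers that are all told where each qubit went, we give inner and outer bounds that meet for a large class of rate tuples, and everywhere for symmetric channels. The outer bound allows unrestricted measurements and feedback. It combines the cumulative receiver ordering of~\cite{OL,Wang,GGT} with a bound on the entanglement that the transmitter can spend, and it contains the upper bound of~\cite{LLS}. As in~\cite{LLS}, our codes use Harrow's coherent teleportation and dense coding~\cite{Harrow}, so that each block regenerates the entanglement needed by the next. The main additional step turns two misdelivered qubits into one classical symbol that is useful to two receivers. For two unequal receivers, we also withhold part of the acknowledgment, which leaves the receivers entangled. We do not determine the whole region for asymmetric channels with $K\geq3$, nor the point-to-point capacity considered in~\cite{LLS}.

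\section{Problem Definition}\label{sec:problem}
The model is shown in Fig.~\ref{fig:model}. It has one transmitter and $K\geq2$ receivers with delivery probabilities $p_1,\ldots,p_K>0$ that sum to one. The channel input $X$ is a qubit. The output $Y_j$ of receiver $j$ consists of a $K$-dimensional flag register $F_j$ and a qubit $C_j$. The channel is the isometry
\begin{align}
V\ket{x}=\sum_{s=1}^K\sqrt{p_s}\,\ket{s}_{F_1}\cdots\ket{s}_{F_K}\otimes\ket{x}_{C_s}\otimes\bigotimes_{j\neq s}\ket{0}_{C_j}.\label{eq:channel}
\end{align}
For $K=2$, this is, up to local isometries, the usual erasure broadcast channel
\begin{align}
\ket{x}\mapsto\sqrt{p_1}\,\ket{x}\ket{\bot}+\sqrt{p_2}\,\ket{\bot}\ket{x}
\end{align}
where $\ket{\bot}$ is the erasure symbol. For $K\geq3$, the flags give all receivers the channel state, as is common in the classical models~\cite{GGT,MAT}.

\begin{figure}
\centering
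\begin{tikzpicture}[>=latex,box/.style={draw,rounded corners,minimum height=8mm,minimum width=23mm}]
\node[box] (t) at (0,0) {Transmitter};
\node[box,minimum width=10mm] (v) at (3.2,0) {$V$};
\node[box] (a) at (6.8,0.9) {Receiver $1$};
\node[box] (b) at (6.8,-0.9) {Receiver $2$};
\draw[->] (-2.1,0) node[left] {$M_1M_2$} -- (t);
\draw[->] (t) -- node[above] {$X_i$} (v);
\draw[->] (v) -- node[above] {$Y_{1,i}$} (a.west);
\draw[->] (v) -- node[below] {$Y_{2,i}$} (b.west);
\draw[->] (a.east) -- ++(0.9,0) node[right] {$\widehat M_1$};
\draw[->] (b.east) -- ++(0.9,0) node[right] {$\widehat M_2$};
\draw[->,dashed] (a.north) -- ++(0,0.4) -| node[pos=0.25,above] {$Z_{1,i}$} (t.north);
\draw[->,dashed] (b.south) -- ++(0,-0.4) -| node[pos=0.25,below] {$Z_{2,i}$} (t.south);
\end{tikzpicture}
\caption{The model for $K=2$. Solid links are quantum and dashed links are classical.}\label{fig:model}
\end{figure}

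The transmitter holds messages $M_1,\ldots,M_K$. Message $M_j$ consists of $k_j$ qubits that are maximally entangled with a reference system $R_j$. The terminals initially share no entanglement. In round $i\in[1:n]$, the transmitter applies a quantum operation that depends on the past feedback $Z^{i-1}$ and produces the input $X_i$. Each receiver $j$ obtains $Y_{j,i}$, applies an arbitrary quantum instrument to everything it holds, and sends the classical outcome $Z_{j,i}$ to the transmitter only. We write $Z_i=(Z_{1,i},\ldots,Z_{K,i})$. After round $n$, receiver $j$ applies a decoder that outputs a $k_j$-qubit system $\widehat M_j$. All memories and feedback alphabets are finite but otherwise unrestricted.

Logarithms are in base two, and $H$ and $I$ denote von Neumann entropy and mutual information. An \emph{ebit} is the state $\ket{\Phi}=(\ket{00}+\ket{11})/\sqrt2$. For $\cT\subseteq[1:K]$, let $p(\cT)=\sum_{j\in\cT}p_j$.

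\begin{definition}\label{def:ach}
A tuple $(Q_1,\ldots,Q_K)$ of nonnegative rates is \emph{achievable} if, for every $\delta>0$ and all sufficiently large $n$, some $n$-round protocol satisfies
\begin{align}
&k_j/n\geq Q_j-\delta\quad\text{for } j\in[1:K]&&(\text{rates})\label{eq:rates}\\
&\bra{\Psi}\rho\ket{\Psi}\geq1-\delta&&(\text{fidelity})\label{eq:fid}
\end{align}
where $\rho$ is the final state of $R_1\widehat M_1\cdots R_K\widehat M_K$ and $\ket{\Psi}=\bigotimes_j\ket{\Phi}^{\otimes k_j}_{R_j\widehat M_j}$. The set $\Reg$ of achievable tuples is the \emph{feedback capacity region}.\hfill$\lozenge$
\end{definition}

The region $\Reg$ is closed and contains the origin. It is convex by time sharing.

\begin{remark}\label{rem:nofb}
Receiver $j$ alone sees an erasure channel with erasure probability $1-p_j$. Without feedback, we therefore have $Q_j\leq\max\{2p_j-1,0\}$~\cite{BDS}.
\end{remark}

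\section{Bounds for Broadcast to $K$ Receivers}\label{sec:K}
We begin with general bounds on $\Reg$, which are proved in Section~\ref{sec:proofs}.

\begin{proposition}[Inner Bound]\label{prop:inner}
A tuple of nonnegative rates lies in $\Reg$ if there are a set $\cJ\subseteq[1:K]$ with $Q_j=0$ for $j\notin\cJ$, and numbers $x_{\cT}\geq0$ indexed by the nonempty sets $\cT\subseteq\cJ$, such that
\begin{align}
&\sum_{j\in\cJ}Q_j+\sum_{\cT}x_{\cT}\leq1\label{eq:time}\\
&\big(p_j+p(\cJ\setminus\cT)\big)x_{\cT}\geq d_{\cT}+\sum_{u\in\cT\setminus\{j\}}p_u\,x_{\cT\setminus\{u\}}\qquad\text{for all } j\in\cT\subseteq\cJ\label{eq:flow}
\end{align}
where $d_{\cT}=0$ for $|\cT|\geq3$ and, for distinct $j,u\in\cJ$,
\begin{align}
d_{\{j,u\}}=2\min\{p_uQ_j,\;p_jQ_u\},\qquad d_{\{j\}}=2(1-p_j)Q_j-\sum_{u\in\cJ\setminus\{j\}}d_{\{j,u\}}.\label{eq:d}
\end{align}
\end{proposition}

\begin{proposition}[Outer Bound]\label{prop:outer}
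Every tuple in $\Reg$ satisfies, for every permutation $\pi$ of $[1:K]$,
\begin{align}
\sum_{j=1}^K\left(\frac{2}{p_{\pi(1)}+\cdots+p_{\pi(j)}}-1\right)Q_{\pi(j)}\leq1.\label{eq:outer}
\end{align}
\end{proposition}

\begin{remark}
The code for Proposition~\ref{prop:inner} measures every flag at once. Hence, all results in this section also hold if the flags are classical, i.e., if each qubit is routed to a randomly chosen receiver.
\end{remark}

The bounds meet for the following rate tuples. Similar conditions are used for classical erasure channels in~\cite{Wang,GGT}.

\begin{definition}\label{def:fair}
A tuple of nonnegative rates is \emph{fair} if the receivers can be labeled such that, for some $m\in[1:K]$,
\begin{align}
p_1\leq\cdots\leq p_m,\qquad \frac{Q_1}{p_1}\geq\cdots\geq\frac{Q_m}{p_m},\qquad Q_{m+1}=\cdots=Q_K=0.\label{eq:fair}
\end{align}
The channel is \emph{symmetric} if $p_j=1/K$ for all $j$.\hfill$\lozenge$
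\end{definition}

For every channel, equal rates are fair, and so are rates proportional to the delivery probabilities.

\begin{theorem}[Fair Rates]\label{th:fair}
A fair tuple, labeled as in \eqref{eq:fair}, lies in $\Reg$ if and only if
\begin{align}
\sum_{j=1}^m\left(\frac{2}{P_j}-1\right)Q_j\leq1\label{eq:faircap}
\end{align}
where $P_j=p_1+\cdots+p_j$.
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:fair}]
Necessity is \eqref{eq:outer} with the identity permutation. For sufficiency, note that a tuple satisfying \eqref{eq:fair} is a nonnegative combination of the vectors $(p_1,\ldots,p_r,0,\ldots,0)$ for $r\in[1:m]$. The left side of \eqref{eq:faircap} is linear with positive coefficients, and $\Reg$ is convex. It is thus enough to treat, for every $m$, the case in which $Q_j=cp_j$ for all $j\in\cJ=[1:m]$.

For $\tau>0$, $a\in\cJ$, and $\cT\subseteq\cJ$, define
\begin{align}
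f_a(\tau)=\frac{p_a}{e^{p_a\tau}-1},\qquad \varphi_{\cT}(\tau)=\prod_{u\in\cT}(1-e^{-p_u\tau})\prod_{u\in\cJ\setminus\cT}e^{-p_u\tau}.
\end{align}
For nonempty $\cT$, let $\nu_{\cT}=\int_0^\infty f_{\min\cT}\,\varphi_{\cT}\,d\tau$. We have $f_a\varphi_{\{a\}}=p_ae^{-P_m\tau}$, and the sum of $f_a\varphi_{\cT}$ over all $\cT$ with smallest element $a$ is $p_ae^{-P_a\tau}$. Therefore,
\begin{align}
\nu_{\{a\}}=\frac{p_a}{P_m},\qquad\sum_{\cT}\nu_{\cT}=\sum_{a=1}^m\frac{p_a}{P_a}.\label{eq:nusum}
\end{align}

Now let $|\cT|\geq2$, $j\in\cT$, $a=\min\cT$, and $\cU=\cT\setminus\{j\}$. Put $g(\tau)=f_a(\tau)(e^{p_j\tau}-1)$. With $z=e^{p_a\tau}$, we have $g=p_a(z^{p_j/p_a}-1)/(z-1)$. This is nondecreasing because $z^{p_j/p_a}$ is convex. We obtain
\begin{align}
\sum_{u\in\cU}p_u\nu_{\cT\setminus\{u\}}-\big(p_j+p(\cJ\setminus\cT)\big)\nu_{\cT}
&\overset{(a)}{\leq}\int_0^\infty g\Big(\sum_{u\in\cU}p_u\varphi_{\cU\setminus\{u\}}-p(\cJ\setminus\cU)\varphi_{\cU}\Big)d\tau\nonumber\\
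&\overset{(b)}{=}\int_0^\infty g\,\varphi_{\cU}'\,d\tau\overset{(c)}{=}-\int_0^\infty g'\varphi_{\cU}\,d\tau\leq0\label{eq:nuflow}
\end{align}
where $(a)$ uses $f_{a'}\leq f_a$ for $a'\geq a$, which holds since $p/(e^{p\tau}-1)$ decreases in $p$, together with $f_a\varphi_{\cT'}=g\varphi_{\cT'\setminus\{j\}}$ for every $\cT'$ containing $j$. Step $(b)$ is the product rule, and $(c)$ is integration by parts. The boundary terms vanish because $\varphi_{\cU}(0)=0$, $g(0^+)=p_j$, and $g\varphi_{\cU}=f_a\varphi_{\cT}\to0$ as $\tau\to\infty$.

We apply Proposition~\ref{prop:inner} with
\begin{align}
x_{\{j\}}=2c(\nu_{\{j\}}-p_j)\geq0,\qquad x_{\cT}=2c\nu_{\cT}\quad\text{for }|\cT|\geq2.
\end{align}
By \eqref{eq:d}, we have $d_{\{j,u\}}=2cp_jp_u$ and $d_{\{j\}}=2cp_j(1-P_m)$. Thus, \eqref{eq:flow} holds with equality for $|\cT|=1$. For $\cT=\{j,u\}$, its right side equals $2cp_u\nu_{\{j\}}$. Hence, \eqref{eq:flow} follows from \eqref{eq:nuflow} for all $|\cT|\geq2$. Finally, \eqref{eq:nusum} gives
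\begin{align}
\sum_jQ_j+\sum_{\cT}x_{\cT}=cP_m+2c\sum_{j=1}^m\frac{p_j}{P_j}-2cP_m=\sum_{j=1}^m\left(\frac2{P_j}-1\right)Q_j
\end{align}
so \eqref{eq:time} is the same as \eqref{eq:faircap}.
\end{IEEEproof}

\begin{theorem}[Symmetric Channels]\label{th:sym}
For a symmetric channel, $\Reg$ is the set of nonnegative tuples such that
\begin{align}
\sum_{j=1}^K\left(\frac{2K}{j}-1\right)Q_{\pi(j)}\leq1\qquad\text{for all permutations }\pi.\label{eq:sym}
\end{align}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:sym}]
The converse is Proposition~\ref{prop:outer}. Every tuple is fair, since \eqref{eq:fair} holds with $m=K$ once the rates are sorted in nonincreasing order. Achievability thus follows from Theorem~\ref{th:fair}.
\end{IEEEproof}

\section{Bounds for Broadcast to Two Receivers}\label{sec:two}
Let $K=2$ and $p_1>p_2$. Theorem~\ref{th:fair} then leaves out the pairs with $Q_1/p_1>Q_2/p_2>0$. The obstacle is that more qubits meant for receiver $1$ are misdelivered than qubits meant for receiver $2$, so they cannot all be combined in pairs. The next result makes up the difference with entanglement taken from the flags. Its proof is in Section~\ref{sec:corner}.

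\begin{proposition}[Inner Bound]\label{prop:corner}
For $K=2$, the pair $(p_1^2,p_2^2)$ lies in $\Reg$.
\end{proposition}

\begin{theorem}[Two Receivers]\label{th:two}
For $K=2$ and all delivery probabilities, $\Reg$ is the set of nonnegative pairs such that
\begin{align}
\left(\frac2{p_1}-1\right)Q_1+Q_2\leq1,\qquad Q_1+\left(\frac2{p_2}-1\right)Q_2\leq1.\label{eq:two}
\end{align}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:two}]
The converse is Proposition~\ref{prop:outer}. Since $p_1+p_2=1$, we have
\begin{align}
2p_1-p_1^2+p_2^2=p_1^2+2p_2-p_2^2=1\label{eq:cornerid}
\end{align}
so both inequalities in \eqref{eq:two} are tight at $(p_1^2,p_2^2)$. This vertex is achievable by Proposition~\ref{prop:corner}. The other nonzero vertices are $(p_1/(2-p_1),0)$ and $(0,p_2/(2-p_2))$, which are achievable by Theorem~\ref{th:fair} with $m=1$. Convexity completes the proof.
\end{IEEEproof}

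\begin{remark}
If $Q_2=0$, then receiver $2$ is the environment of an erasure channel with erasure probability $e=p_2$, and the largest rate is $(1-e)/(1+e)$. The upper bound of~\cite{LLS} is therefore the exact capacity when the environment also reports to the transmitter. This differs from the environment-assisted model of~\cite{SVW}, in which the environment reports to the receiver.
\end{remark}

\begin{remark}\label{rem:EA}
Suppose that the terminals share unlimited entanglement in addition to the feedback. Then every achievable pair still satisfies $Q_1/p_1+Q_2/p_2\leq1$, as shown at the end of Section~\ref{sec:outer}. The pair $(p_1^2,p_2^2)$ meets this bound without any initial entanglement.
\end{remark}

\section{Sum Capacity Examples}\label{sec:example}
We now evaluate the largest sum rate and compare it with simpler methods. Define $h_K=\sum_{j=1}^K1/j$.

\begin{lemma}\label{lem:sum}
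The sum capacity with feedback is $p_1^2+p_2^2$ for two receivers, and it is $1/(2h_K-1)$ for the symmetric channel with $K$ receivers.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sum}]
Add the inequalities in \eqref{eq:two} with weights $p_1^2$ and $p_2^2$. By \eqref{eq:cornerid}, this gives $Q_1+Q_2\leq p_1^2+p_2^2$, which is attained by Proposition~\ref{prop:corner}. Averaging \eqref{eq:sym} over all permutations gives $(2h_K-1)\sum_jQ_j\leq1$. By Theorem~\ref{th:sym}, equal rates attain this bound.
\end{IEEEproof}

For $(p_1,p_2)=(2/3,1/3)$, the sum capacity is $5/9$. It is at most $1/3$ without feedback, and serving only the stronger receiver with feedback gives $1/2$.

For the symmetric channel, the sum capacity without feedback is zero by Remark~\ref{rem:nofb}. Time sharing between optimal single-message codes gives $1/(2K-1)$. A separation-based method distributes ebits first and then sends teleportation bits with the optimal classical feedback code, whose sum rate is $1/h_K$~\cite{Wang,GGT}. Each message qubit then costs one channel use for the ebit and $2h_K$ uses for the two bits, so the sum rate is $1/(2h_K+1)$. For $K=2$, these three rates are $0$, $1/3$, and $1/4$, whereas the sum capacity is $1/2$.

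\section{Proofs for Propositions~\ref{prop:inner}--\ref{prop:corner}}\label{sec:proofs}
A \emph{symbol} is an element $v=(v',v'')$ of $\mathbb F_2^2$. Define the Pauli operators $\sigma(v)=\sigma_x^{v'}\sigma_z^{v''}$ and the Bell basis $\ket{\Phi_v}=(\sigma(v)\otimes I)\ket{\Phi}$. Applying $\sigma(w)$ to either qubit of $\ket{\Phi_v}$ gives $\pm\ket{\Phi_{v+w}}$, and exchanging the two qubits changes only the sign.

The Bell basis is real and orthonormal, so $\ket{\Phi}_{ac}\ket{\Phi}_{a'c'}=\frac12\sum_\beta\ket{\Phi_\beta}_{aa'}\ket{\Phi_\beta}_{cc'}$. Applying $\sigma(v)$ to $c$ and $\sigma(w)$ to $c'$ yields the entanglement swapping identity~\cite{ZZHE}
\begin{align}
\ket{\Phi_v}_{ac}\ket{\Phi_w}_{a'c'}=\frac12\sum_{\beta\in\mathbb F_2^2}\pm\ket{\Phi_\beta}_{aa'}\ket{\Phi_{\beta+v+w}}_{cc'}\label{eq:swap}
\end{align}
where the sign is a fixed function of $(\beta,v,w)$. Bell measurements are used to add symbols in a similar way in quantum private information retrieval~\cite{SH}.

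\subsection{Inner Bound for $K$ Receivers}\label{sec:inner}
\begin{IEEEproof}[Proof of Proposition~\ref{prop:inner}]
Fix $\epsilon>0$ and a large integer $\ell$. Let $p_{\min}=\min_jp_j$ and $\gamma=2/p_{\min}$, and define
\begin{align}
\kappa_j=\lfloor\ell Q_j\rfloor,\qquad N_{\cT}=\big\lceil\ell\big(x_{\cT}+\epsilon\gamma^{|\cT|}\big)\big\rceil.
\end{align}
By \eqref{eq:flow} and the choice of $\gamma$, for all $j\in\cT\subseteq\cJ$ we have
\begin{align}
\big(p_j+p(\cJ\setminus\cT)\big)N_{\cT}\geq\ell d_{\cT}+\sum_{u\in\cT\setminus\{j\}}p_uN_{\cT\setminus\{u\}}+\ell\epsilon-1.\label{eq:slack}
\end{align}
After each channel use, every receiver measures its flag and reports the outcome. The outcomes are independent and identically distributed, do not depend on the inputs, and are known to all terminals. Below, ``with high probability'' and $o(\ell)$ refer to $\ell\to\infty$.

The code consists of $b$ blocks. A block starts with $2\kappa_j$ ebits between the transmitter and each receiver $j$. When it succeeds, it delivers $\kappa_j$ message qubits without error and ends with $2\kappa_j$ such ebits. Before the first block, the transmitter sends halves of $\lceil3\ell/p_{\min}\rceil$ fresh ebits. Since $Q_j\leq1$, this supplies the initial ebits with high probability. Each block has five steps.

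\textbf{Step 1} (coherent teleportation~\cite{Harrow}): The transmitter pairs each message qubit for receiver $j$ with its half of an ebit shared with that receiver. It applies the unitary $\ket{\Phi_v}\mapsto\ket v$ to the two qubits. This maps a message state $\ket\psi$ and the ebit to
\begin{align}
\frac12\sum_v\ket v\otimes\sigma(v)^\dagger\ket\psi\label{eq:tele}
\end{align}
where the second system is at receiver $j$. The transmitter now holds registers $W=(W_1,\ldots,W_K)$. The basis states $\ket{\mu_j}$ of $W_j$ are strings of $\kappa_j$ symbols, and we write $\mu=(\mu_1,\ldots,\mu_K)$. Steps 2--5 use the remaining $\kappa_j$ ebits of each receiver to implement the isometry
\begin{align}
\ket\mu_W\mapsto\ket\mu_W\otimes\bigotimes_j\ket{\mu_j}_{\widehat W_j}\label{eq:cobit}
\end{align}
with $\widehat W_j$ at receiver $j$. That receiver then applies the corrections $\sigma(v)$, controlled on $\widehat W_j$. By \eqref{eq:tele}, this restores its message qubits and leaves $W_j\widehat W_j$ in the state of $2\kappa_j$ ebits. By linearity, it is enough to follow a basis state $\ket\mu$, provided that we keep track of its amplitude.

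\textbf{Step 2} (dense coding): For each symbol $v$ of $\mu_j$, the transmitter applies $\sigma(v)$, controlled on $W_j$, to its half of an ebit shared with receiver $j$. It sends this half through the channel. If the qubit reaches receiver $j$, then that receiver converts $\ket{\Phi_v}$ into $\ket v$. If it reaches a receiver $u\neq j$, then $j$ and $u$ share the state $\ket{\Phi_v}$. We call this a \emph{split pair} owned by $j$.

\textbf{Step 3} (swapping): For each $j<u$ in $\cJ$, consider the split pairs shared by these two receivers. Match those owned by $j$ with those owned by $u$, in order of transmission, until one list is exhausted. Suppose that a match carries the symbol $v$ of receiver $j$ and the symbol $w$ of receiver $u$. Receiver $j$ measures its two qubits in the Bell basis and reports the outcome $\beta$. By \eqref{eq:swap}, each outcome has amplitude $\pm1/2$, and receiver $u$ can convert its two qubits into $\ket{\beta+v+w}$. The transmitter can now compute
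\begin{align}
z=\beta+v\label{eq:z}
\end{align}
coherently from $W$. Given $z$, receiver $j$ obtains $v$ by adding $\beta$, and receiver $u$ obtains $w$ by adding its stored symbol $\beta+v+w$. Note that receiver $u$ does not need $\beta$. Let $\mathbf d_{\{j,u\}}$ be the bit string formed by these symbols $z$.

For every unmatched split pair, including those shared with receivers outside $\cJ$, the owner measures its qubit in the computational basis and reports the outcome $\xi$. Each outcome has amplitude $\pm1/\sqrt2$ and leaves the other qubit in the state $\ket{\xi+v'}$. Let $\mathbf d_{\{j\}}$ be the bit string formed by the symbols of the unmatched pairs owned by $j$. Let $\mathbf d_{\cT}$ be empty for $|\cT|\geq3$.

By the law of large numbers, each $\mathbf d_{\cT}$ has length $\ell d_{\cT}+o(\ell)$ with high probability. Receiver $j$ can compute $\mu_j$ once it has $\mathbf d_{\cT}$ for all $\cT$ containing $j$.

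\textbf{Step 4} (network coding): We deliver these strings with a version of the classical scheme in~\cite{GGT,Wang}. There is one phase for each nonempty $\cT\subseteq\cJ$, and the phases run in order of increasing $|\cT|$. The string $\mathbf q_{\cT}$ consists of $\mathbf d_{\cT}$ and, if $|\cT|\geq2$, the bits that each $u\in\cT$ received in phase $\cT\setminus\{u\}$. It is padded with zeros to a fixed length. In phase $\cT$, the transmitter sends the $N_{\cT}$ bits of $G_{\cT}\mathbf q_{\cT}$ in the computational basis, where $G_{\cT}$ is a binary matrix. Given the past feedback, each of these bits is a function of $\mu$, so it can be prepared coherently from $W$.

Receiver $j\in\cJ$ recovers $\mathbf q_{\cT}$ for all $\cT$ containing $j$ by backward decoding, i.e., in order of decreasing $|\cT|$. When it reaches $\cT$, it knows the bits of phase $\cT$ that it received itself. It also knows the bits of that phase received by each $u\in\cJ\setminus\cT$, because they belong to the string $\mathbf q_{\cT\cup\{u\}}$ that it has already decoded. With high probability, this gives
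\begin{align}
\big(p_j+p(\cJ\setminus\cT)\big)N_{\cT}+o(\ell)
\end{align}
linear equations. The receiver knows the part of $\mathbf q_{\cT}$ that it received in phase $\cT\setminus\{j\}$, if there is such a phase. Hence, with high probability the number of unknown bits is
\begin{align}
\ell d_{\cT}+\sum_{u\in\cT\setminus\{j\}}p_uN_{\cT\setminus\{u\}}+o(\ell).
\end{align}

Choose the entries of all $G_{\cT}$ independently and uniformly. The relevant rows and columns depend only on the flags, so the corresponding submatrix is uniform given the flags. A uniform binary matrix with $r$ rows and $r'$ columns fails to be injective with probability at most $2^{r'-r}$. By \eqref{eq:slack}, all these submatrices are injective with high probability. We can thus fix matrices for which this holds with high probability over the flags. We call the block successful in this case. Success depends neither on $\mu$ nor on the outcomes in Step 3.

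\textbf{Step 5} (removing the copies): Condition on all outcomes so far in a successful block. Up to a factor independent of $\mu$, Steps 2--4 have implemented
\begin{align}
\ket\mu_W\mapsto\pm\ket\mu_W\otimes\bigotimes_{u=1}^K\ket{\mathbf y_u(\mu)}\label{eq:copies}
\end{align}
where $\mathbf y_u(\mu)$ is a bit string stored at receiver $u$. The transmitter knows the sign and all the strings as functions of $\mu$. Receiver $j$ computes $\mu_j$ coherently into $\widehat W_j$ from $\mathbf y_j(\mu)$, the flags, and its own outcomes.

Next, as in quantum network coding with classical communication~\cite{KLNR}, every receiver $u\in[1:K]$ measures the qubits that store $\mathbf y_u(\mu)$ in the Hadamard basis and reports the outcome $\mathbf t_u$. This multiplies the amplitude of $\ket\mu$ by a constant times $(-1)^{\sum_u\mathbf t_u\cdot\mathbf y_u(\mu)}$. The transmitter removes all signs with a diagonal unitary on $W$. The result is exactly \eqref{eq:cobit}.

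\textbf{Rates and fidelity}: By \eqref{eq:time}, a block takes
\begin{align}
\sum_j\kappa_j+\sum_{\cT}N_{\cT}\leq\ell\big(1+\epsilon(1+\gamma)^K\big)+2^K
\end{align}
channel uses. Given a large $n$, choose the largest $\ell$ for which the initial phase and $b$ blocks fit into $n$ uses. As $n\to\infty$, the rate to receiver $j$ is at least
\begin{align}
\frac{bQ_j}{3/p_{\min}+b\big(1+\epsilon(1+\gamma)^K\big)}-o(1).
\end{align}
The fidelity is at least the probability that the initial phase and all blocks succeed, which tends to one for fixed $b$ and $\epsilon$. Taking $b$ large and $\epsilon$ small gives \eqref{eq:rates} and \eqref{eq:fid}.
\end{IEEEproof}

\subsection{Inner Bound for Two Receivers}\label{sec:corner}
\begin{IEEEproof}[Proof of Proposition~\ref{prop:corner}]
Assume without loss of generality that $p_1\geq p_2$. Since $p_1^2-(p_1-p_2)=p_2^2>0$, we can fix $\lambda$ such that
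\begin{align}
p_1p_2(p_1-p_2)<\lambda<p_1^3p_2.\label{eq:lambda}
\end{align}
We use the block structure of Section~\ref{sec:inner} with $\kappa_1=2\lfloor\ell p_1^2/2\rfloor$ and $\kappa_2=\lfloor\ell p_2^2\rfloor$. In addition, every block starts with $\lceil\ell\lambda\rceil$ ebits shared by the \emph{two receivers} and regenerates them. Step 1 is unchanged.

\textbf{Step 2} (dense coding with coarse feedback): The symbols of receiver $2$ are sent as before. The symbols of receiver $1$ are sent in groups of two. For each group, the receivers do not measure the individual flags. As in entanglement concentration~\cite{BBPS}, each receiver measures and reports only how many of its two flags equal $2$. Both obtain the same count. It equals $0$, $1$, or $2$ with probabilities $p_1^2$, $2p_1p_2$, and $p_2^2$, independently of the inputs. The counts $0$ and $2$ determine both flags, and such groups are treated as before.

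Consider a group with symbols $(v_1,v_2)$ and count $1$. Its state is an equal superposition over the index $f\in\{1,2\}$ of the qubit that reached receiver $2$, and each receiver holds a copy of $f$ in its flags. Controlled on this copy, each receiver rearranges its qubits and discards the output qubit that is in the state $\ket0$. This gives
\begin{align}
\frac1{\sqrt2}\sum_{f=1}^2\ket f_1\ket f_2\otimes\ket{\Phi_{v_{3-f}}}\otimes\ket{\Phi_{v_f}}
\end{align}
where the first Bell state is held by receiver $1$ and the second is split between the receivers. Receiver $1$ converts the first into $\ket{v_{3-f}}$. Controlled on this register, it applies $\sigma(v_{3-f})$ to its half of the split pair. The state becomes
\begin{align}
\Big(\frac1{\sqrt2}\sum_{f=1}^2\theta(f,v_1,v_2)\ket{f,v_{3-f}}_1\ket f_2\Big)\otimes\ket{\Phi_{v_1+v_2}}\label{eq:group}
\end{align}
for a fixed function $\theta$ with values $\pm1$. The last factor does not depend on $f$. We treat it as a split pair owned by receiver $1$ that carries the symbol $v_1+v_2$. The registers in parentheses are left untouched until Step 5.

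Let $L_j$ be the number of split pairs owned by receiver $j$, and let $L_0$ be the number of groups with count $1$. With high probability,
\begin{align}
L_1=\ell p_1^2p_2+o(\ell),\qquad L_2=\ell p_1p_2^2+o(\ell),\qquad L_0=\ell p_1^3p_2+o(\ell).\label{eq:L}
\end{align}
By \eqref{eq:lambda}, we then have $|L_1-L_2|\leq\lceil\ell\lambda\rceil\leq L_0$ for large $\ell$.

\textbf{Step 3} (swapping): An ebit shared by the receivers is a split pair that carries the symbol $0$. Pad the shorter list of split pairs with $|L_1-L_2|$ such ebits and match all pairs. Receiver $1$ performs the Bell measurements, and the symbols $z$ are defined by \eqref{eq:z}. If a match contains a padding pair in the list of receiver $1$, then $z=\beta$ is known to receiver $1$. If it contains one in the list of receiver $2$, then the symbol stored by receiver $2$ is $z$ itself. Thus, receiver $j$ lacks only $2L_j$ bits of the string $\mathbf z$ of all symbols $z$.

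\textbf{Step 4} (network coding): The transmitter sends $N=\lceil2\ell p_1p_2(1+\epsilon)\rceil$ linear combinations of the bits of $\mathbf z$, and the flags are now measured. With high probability, receiver $j$ obtains $p_jN+o(\ell)$ of them. By \eqref{eq:L}, this exceeds $2L_j$ by a positive multiple of $\ell$. The random matrix argument in Section~\ref{sec:inner} gives a fixed matrix for which both receivers recover $\mathbf z$ with high probability.

\textbf{Step 5} (removing the copies): Apart from the registers in parentheses in \eqref{eq:group}, the state has the form \eqref{eq:copies}. Each receiver computes into new registers the symbols it decoded directly and the symbols carried by its split pairs. For each group with count $1$, receiver $1$ now also holds $v_1+v_2$, and it applies
\begin{align}
\ket{f,\;v_{3-f},\;v_1+v_2}\mapsto\theta(f,v_1,v_2)\ket{f,\;v_1,\;v_2}.
\end{align}
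This map is a signed permutation of basis states, so it is unitary. It places $(v_1,v_2)$ in $\widehat W_1$ and leaves the receivers with the ebit $\frac1{\sqrt2}\sum_f\ket f_1\ket f_2$, which does not depend on $\mu$. The strings $\mathbf y_u(\mu)$ do not depend on $f$, and they are measured and the signs corrected as before. We obtain \eqref{eq:cobit} and $L_0\geq\lceil\ell\lambda\rceil$ new ebits between the receivers.

\textbf{Rates and fidelity}: The receivers' ebits for the first block are created by sending groups of two qubits in the state $\ket0$ and measuring the count. Each count $1$ leaves one ebit in the flags, so $O(\ell)$ channel uses suffice with high probability. Each block takes
\begin{align}
\kappa_1+\kappa_2+N\leq\ell\big(p_1^2+p_2^2+2p_1p_2(1+\epsilon)\big)+1\leq\ell(1+\epsilon)+1
\end{align}
channel uses. Letting $\ell\to\infty$, and then $b\to\infty$ and $\epsilon\to0$, proves the claim.
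\end{IEEEproof}

\subsection{Outer Bound}\label{sec:outer}
\begin{IEEEproof}[Proof of Proposition~\ref{prop:outer}]
After relabeling, we may take $\pi$ to be the identity. Let $P_j=p_1+\cdots+p_j$, and consider a protocol that satisfies \eqref{eq:rates} and \eqref{eq:fid} with $\delta<1/2$.

We let every terminal keep the dilation systems of its operations, which does not affect the output. The operations of the transmitter are then isometries, and each instrument has one Kraus operator per outcome. Since $V$ is an isometry, the joint state of the terminals and the references is pure given the feedback. We also let each receiver keep a copy of its own feedback.

Let $B_{j,i}$ be everything held by receiver $j$ just before channel use $i$, and let $B_{j,n+1}$ be its decoder input. Write $B^j_i=(B_{1,i},\ldots,B_{j,i})$ and $R^j=(R_1,\ldots,R_j)$. Let $A_i$ be the quantum system kept by the transmitter after it produces $X_i$, with $A_0=M_1\cdots M_K$. Define
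\begin{align}
\Gamma_j=\sum_{i=1}^nH(X_i|R^{j-1}B^j_i),\qquad\Lambda_j=\sum_{i=1}^nH(X_i|R^jB^j_i).
\end{align}
Since $X_i$ is a qubit, and by strong subadditivity~\cite{LR}, we have
\begin{align}
\Gamma_1\leq n,\qquad\Gamma_{j+1}\leq\Lambda_j\quad\text{for } j\in[1:K-1].\label{eq:chain}
\end{align}

\textbf{Bound on $k_j$}: The test for the state $\ket\Phi^{\otimes k_j}$ accepts $\rho_{R_j\widehat M_j}$ with probability at least $1-\delta$. It accepts the product of the two marginals with probability $4^{-k_j}$, because $R_j$ is maximally mixed. Data processing for relative entropy then gives $I(R_j;\widehat M_j)\geq2(1-\delta)k_j-1$. Therefore,
\begin{align}
2(1-\delta)k_j-1&\overset{(a)}{\leq}I(R_j;R^{j-1}B^j_{n+1})\nonumber\\
&\overset{(b)}{\leq}\sum_{i=1}^nI(R_j;Y_{1,i}\cdots Y_{j,i}|R^{j-1}B^j_i)\nonumber\\
&\overset{(c)}{=}P_j\sum_{i=1}^nI(R_j;X_i|R^{j-1}B^j_i)=P_j(\Gamma_j-\Lambda_j).\label{eq:info}
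\end{align}
Here, $(a)$ is data processing. Step $(b)$ follows from the chain rule, because $I(R_j;R^{j-1}B^j_1)=0$ and $B^j_{i+1}$ is obtained from $(B^j_i,Y_{1,i},\ldots,Y_{j,i})$ by a quantum channel. For $(c)$ with $j<K$, tracing out $F_K$ in \eqref{eq:channel} makes the flag classical and independent of everything else. The first $j$ receivers then obtain $X_i$ with probability $P_j$ and a fixed state otherwise. For $j=K$, step $(c)$ holds because $V$ is an isometry and $P_K=1$.

\textbf{Bound on $\Lambda_K$}: For every $i$, we have
\begin{align}
H(X_i|R^KB^K_i)&\overset{(a)}{=}H(X_iR^KB^K_i|Z^{i-1})-H(R^KB^K_i|Z^{i-1})\nonumber\\
&\overset{(b)}{=}H(A_i|Z^{i-1})-H(A_iX_i|Z^{i-1})\nonumber\\
&\overset{(c)}{\geq}H(A_i|Z^i)-H(A_{i-1}|Z^{i-1})
\end{align}
where $(a)$ holds since $B^K_i$ contains $Z^{i-1}$, and $(b)$ holds since the state is pure given $Z^{i-1}$. For $(c)$, the channel and the receivers do not change the joint state of $A_i$ and $Z^{i-1}$, and conditioning on the classical variable $Z_i$ cannot increase entropy. Moreover, given $Z^{i-1}$, the system $A_iX_i$ is an isometric image of $A_{i-1}$. Summing over $i$ gives
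\begin{align}
\Lambda_K\geq H(A_n|Z^n)-H(A_0)\geq-\sum_{j=1}^Kk_j.\label{eq:budget}
\end{align}

\textbf{Combining the bounds}: By \eqref{eq:info}, \eqref{eq:chain}, and \eqref{eq:budget}, we obtain
\begin{align}
\sum_{j=1}^K\frac{2(1-\delta)k_j-1}{P_j}\leq\sum_{j=1}^K(\Gamma_j-\Lambda_j)\leq n-\Lambda_K\leq n+\sum_{j=1}^Kk_j.
\end{align}
The coefficients $2(1-\delta)/P_j-1$ are positive, so \eqref{eq:rates} yields
\begin{align}
\sum_{j=1}^K\left(\frac{2(1-\delta)}{P_j}-1\right)(Q_j-\delta)\leq1+\frac{K}{np_1}.
\end{align}
Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{eq:outer}.
\end{IEEEproof}

It remains to justify Remark~\ref{rem:EA}. Entanglement shared in advance is independent of the references, so \eqref{eq:info} still holds for $j=1$ with either receiver listed first. Adding these two inequalities gives
\begin{align}
\sum_{j=1}^2\frac{2(1-\delta)k_j-1}{p_j}\leq\sum_{i=1}^n\big(2-H(X_i|R_1B_{1,i})-H(X_i|R_2B_{2,i})\big)\leq2n
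\end{align}
where the last step is weak monotonicity~\cite{LR}. The same limits then give $Q_1/p_1+Q_2/p_2\leq1$.

\begin{thebibliography}{99}
\bibitem{BDS} C. H. Bennett, D. P. DiVincenzo, and J. A. Smolin, ``Capacities of quantum erasure channels,'' \emph{Phys. Rev. Lett.}, vol. 78, pp. 3217--3220, 1997.

\bibitem{YHD} J. Yard, P. Hayden, and I. Devetak, ``Quantum broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 10, 2011.

\bibitem{WDW} Q. Wang, S. Das, and M. M. Wilde, ``Hadamard quantum broadcast channels,'' arXiv:1611.07651, 2016.

\bibitem{BGSS} P. Belzig, S. Ghosal, F. Salek, and G. Smith, ``Quantum broadcast channels with mutually confidential messages,'' arXiv:2609.26750, 2026.

\bibitem{DHL} F. Dupuis, P. Hayden, and K. Li, ``A father protocol for quantum broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 6, 2010.

\bibitem{STW} K. P. Seshadreesan, M. Takeoka, and M. M. Wilde, ``Bounds on entanglement distillation and secret key agreement for quantum broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 5, 2016.

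\bibitem{TSW} M. Takeoka, K. P. Seshadreesan, and M. M. Wilde, ``Unconstrained capacities of quantum key distribution and entanglement distillation for pure-loss bosonic broadcast channels,'' \emph{Phys. Rev. Lett.}, vol. 119, 150501, 2017.

\bibitem{LLS} D. Leung, J. Lim, and P. Shor, ``Capacity of quantum erasure channel assisted by backwards classical communication,'' \emph{Phys. Rev. Lett.}, vol. 103, 240505, 2009; arXiv:0710.5943.

\bibitem{LeviPereg} E. Levi and U. Pereg, ``Classical feedback in a quantum network,'' arXiv:2509.16333, 2025.

\bibitem{GT} L. Georgiadis and L. Tassiulas, ``Broadcast erasure channel with feedback: Capacity and algorithms,'' in \emph{Proc. Workshop Network Coding, Theory, and Applications}, 2009.

\bibitem{Wang} C.-C. Wang, ``On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 2, 2012.

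\bibitem{GGT} M. Gatzianas, L. Georgiadis, and L. Tassiulas, ``Multiuser broadcast erasure channel with feedback: Capacity and algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 9, 2013; arXiv:1009.1254.

\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 7, 2012.

\bibitem{OL} L. H. Ozarow and S. K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, no. 4, 1984.

\bibitem{Harrow} A. Harrow, ``Coherent communication of classical messages,'' \emph{Phys. Rev. Lett.}, vol. 92, 097902, 2004.

\bibitem{SVW} J. A. Smolin, F. Verstraete, and A. Winter, ``Entanglement of assistance and multipartite state distillation,'' \emph{Phys. Rev. A}, vol. 72, 052317, 2005.

\bibitem{ZZHE} M. \.Zukowski, A. Zeilinger, M. A. Horne, and A. K. Ekert, ``\,`Event-ready-detectors' Bell experiment via entanglement swapping,'' \emph{Phys. Rev. Lett.}, vol. 71, pp. 4287--4290, 1993.

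\bibitem{SH} S. Song and M. Hayashi, ``Capacity of quantum symmetric private information retrieval with collusion of all but one of servers,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol. 2, no. 1, 2021.

\bibitem{KLNR} H. Kobayashi, F. Le Gall, H. Nishimura, and M. R\"otteler, ``General scheme for perfect quantum network coding with free classical communication,'' in \emph{Proc. Int. Colloq. Automata, Languages and Programming}, 2009.

\bibitem{BBPS} C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher, ``Concentrating partial entanglement by local operations,'' \emph{Phys. Rev. A}, vol. 53, pp. 2046--2052, 1996.

\bibitem{LR} E. H. Lieb and M. B. Ruskai, ``Proof of the strong subadditivity of quantum-mechanical entropy,'' \emph{J. Math. Phys.}, vol. 14, pp. 1938--1941, 1973.
\end{thebibliography}
\end{document}
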